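# Creating bigger time crystals with bright solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how large a discrete time crystal can be when it is formed by atoms bouncing on an oscillating mirror. The size $s$ is the ratio of the response period to the driving period. Schemes based on single-atom wave-packets, which reach $s\approx100$, obey a quantum limit $s\lesssim n_0^{1/2}$, where $n_0$ is the quantum number of the bouncing orbit. We show that a bright soliton of $N$ atoms raises this limit to $s\sim(Nn_0)^{1/2}$, and that this scaling is optimal for any mirror motion and any interaction. The result is proved for the exact one-dimensional $N$-body Schrödinger equation, with a bound on the error per bounce. It allows $s$ to grow with the drop height $h$ with any exponent below $9/10$, compared with $3/4$ previously. Estimates for $^{39}$K suggest $s=500$ at the height previously needed for $s=100$, and $s=1000$ at twice that height.

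## 1. Introduction

Time crystals, introduced by Wilczek [1], are many-body systems that spontaneously break time-translation symmetry. Their discrete form, in which a driven system responds with a multiple $s$ of the driving period, was proposed for atoms bouncing on an oscillating mirror [2] and for spin systems [3], and was first observed with spins [4]. Bouncing atoms are of special interest because $s$, which is also the number of lattice sites in time, can be large [5].

Giergiel *et al.* [6] optimized this system and found that sizes $s\approx20$–$100$ are feasible. In their scheme a weak attraction stops a condensate from tunnelling between $s$ single-atom wave-packets. The drop height grows as $s^{4/3}$, and 54 bounces are needed to see tunnelling in the non-interacting control experiment. A size of about 100 is also the limit quoted in the review [7]. Later studies of the bouncing system have addressed stability and quantum fluctuations [8] and atomic mixtures [9].

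Solitons offer a different mechanism. The closest earlier work is Ref. [10], where bosons on a ring are driven by a rotating potential with $s$ wells and, for strong attraction, form a soliton in one of them. The treatment of a quantum soliton as one heavy particle in a density-averaged potential is due to Refs. [11, 12], and Ref. [11] justifies it rigorously for collisions too slow to break the soliton. Bouncing solitons have been studied in mean-field theory [13], and phase modulators are known to control the timing of optical solitons [14].

In this paper we show that the scheme of Ref. [6] is already close to a quantum limit for single atoms, and that a soliton exceeds this limit by a factor of order $\sqrt N$ in the same model. The collisions with the mirror are far above the break-up threshold, so they need a different analysis from that of Ref. [11]. Section 2 proves the upper bound on $s$, Eq. (2), and the error bound (17), which shows that it is attained up to a constant. No mean-field, secular or tight-binding approximation enters these proofs. Sections 3–5 contain experimental estimates, which are not rigorous.

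## 2. Theoretical

### 2.1 Quantum limit on the size

We consider $N$ bosons moving vertically above a hard-wall mirror driven with period $T=2\pi/\omega$, and start in gravitational units, $\hbar=m=g=1$. An atom dropped from height $h$ reaches the mirror with speed $v=\sqrt{2h}$. The $s:1$ resonance condition and the quantum number of the orbit are

$$2v=sT,\qquad n_0=\frac{v^3}{3\pi}. \tag{1}$$

The lattice sites follow this orbit with mutual delays $T$. At times $t_1=v/2$ and $t_2=3v/2$ after a bounce the speed is $v/2$, so a site has length $vT/2=v^2/s$.

Let $p_1$ and $p_2$ be the probabilities of finding the centre of mass in prescribed intervals of this length at $t_1$ and $t_2$. We assume that the cloud is clear of the mirror between these times, in the sense that removing the mirror would change the state at $t_2$ by at most $\delta_0$ in norm. The mirror waveform is arbitrary, and so are the interactions, provided they depend only on relative positions.

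Without the mirror, the centre of mass is a particle of mass $N$ in a uniform field. Its propagator from $t_1$ to $t_2$ has modulus $(N/2\pi v)^{1/2}$. Let $\Pi_1,\Pi_2$ be the Heisenberg-picture projectors on the two intervals. Bounding the operator norm by the Hilbert–Schmidt norm gives $\|\Pi_1\Pi_2\|\le(v^2/s)(N/2\pi v)^{1/2}$. Any two projectors satisfy $\|\Pi_1+\Pi_2\|\le1+\|\Pi_1\Pi_2\|$, and hence

$$p_1+p_2\le1+\delta_0+\frac1s\sqrt{\frac{3Nn_0}{2}}. \tag{2}$$

This is the standard quantum limit for a free mass [15], in the probability form of Ref. [16].

For non-interacting atoms the argument applies to each atom separately. Then (2) holds with $N=1$, and $p_1,p_2$ are the fractions of atoms in the site. This version also constrains the Wannier wave-packets of Refs. [5, 6], which are built from non-interacting Floquet states. For $p_1=p_2=0.9$ and $\delta_0\to0$ it gives $s\le1.54\sqrt{n_0}$, whereas the parameters of Ref. [6] have $s\approx0.95\sqrt{n_0}$. No mirror waveform can therefore improve the scaling $s\propto h^{3/4}$ of that scheme.

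### 2.2 Scaling of parameters with $s$

We now take a sinusoidal mirror motion of amplitude $\lambda/\omega^2$, and measure lengths in units of $\ell=v/\omega=2h/(\pi s)$ and times in units of $\ell^2$. Define

$$\varepsilon=\frac{3n_0}{\pi s^2},\qquad V=\pi s\varepsilon,\qquad \tau=\frac2\varepsilon. \tag{3}$$

In these units the impact speed and the mirror frequency both equal $V$, gravity is $\varepsilon V$, the bounce period is $\tau$, and the site length of Section 2.1 is $\pi$. All the designs in Table 2 of Ref. [6] have $\varepsilon\approx1.07$. Our aim is to reach $\varepsilon\sim1/N$.

In the frame of the mirror the Hamiltonian is

$$H(t)=\sum_i\Big[\frac{p_i^2}{2}+VB''(Vt)\,x_i\Big]-W,\qquad W=c\sum_{i<j}\delta(x_i-x_j), \tag{4}$$

on $x_i>0$ with Dirichlet boundary conditions, where

$$B(u)=\varepsilon\Big[\frac{u^2}{2}-\lambda(1-\cos u)\Big].$$

We write the attraction as $c=2/(N\xi)$, so that $\xi$ is the soliton width. We fix $0<\lambda<1$ and $\xi>0$, and assume

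$$N\ge2,\qquad 1/N\le\varepsilon\le1,\qquad V\ge N^2. \tag{5}$$

The letter $C$ denotes constants that depend only on $\lambda$ and $\xi$. We may assume that $V$ exceeds such a constant, since otherwise our final bound is trivial. Because $\lambda<1$, the form domain of $H(t)$ is independent of time, and the identities below hold as quadratic forms. States are compared by the distance $d(\Psi,\Psi')=\min_\varphi\|\Psi-e^{i\varphi}\Psi'\|$, with functions on $x_i>0$ extended by zero.

### 2.3 Many-body case: the soliton in flight

For free coordinates $y_i$, let $X=\sum_iy_i/N$ and $r_i=y_i-X$, and let $P$ be the total momentum. Then $\sum_ip_i^2/2-W=P^2/2N+H_{\rm int}$. We use three known properties of $H_{\rm int}$ for bosons.

(i) Its ground state is $\Phi\propto\exp(-\frac c2\sum_{i<j}|y_i-y_j|)$ [17]. In particular $|\partial_i\Phi|\le\Phi/\xi$.

(ii) The rest of its spectrum lies at least $\Delta=c^2N(N-1)/8=(N-1)/(2N\xi^2)$ higher [18, 19].

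(iii) The form factor of the ground state is [18]

$$F(k)=\langle e^{ikr_1}\rangle=\prod_{j=1}^{N-1}\Big(1+\frac{k^2\xi^2}{4j^2}\Big)^{-1}\ \ge\ \frac{\pi k\xi/2}{\sinh(\pi k\xi/2)}. \tag{6}$$

Equation (6), with $j^{-2}\le2/[j(j+1)]$ and Wallis's product, gives

$$\langle r_1^2\rangle\le\xi^2\,\frac{N-1}{N},\qquad\langle e^{\pm r_1/\xi}\rangle\le\frac\pi2. \tag{7}$$

Set $\eta=\lambda F(1)$. By (6), $\eta$ stays away from 0 and 1 uniformly in $N$. For the centre of mass we choose the freely evolving Gaussian

$$\chi_t(X)\propto e^{iNX^2/2q},\qquad q=t-\frac\tau2-iq_0,\qquad q_0=\frac\tau2\sqrt{\frac{\eta}{1-\eta}},\qquad 0\le t\le\tau. \tag{8}$$

Its variance is $|q|^2/(2Nq_0)$. This is largest at the mirror, where it equals

$$\sigma^2=\frac{1}{2N\varepsilon\sqrt{\eta(1-\eta)}}\le C.$$

Put $f_t=\chi_t\Phi$. Since $X$ and $r_1$ are independent and $|\partial_1f_t|\le(1/\xi+|X|/q_0)|f_t|$, Eq. (7) gives

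$$\int e^{|y_1|/\xi}\big(|f_t|^2+|\partial_1f_t|^2\big)\,d^Ny\le C. \tag{9}$$

The resonant orbit is $x_c(t)=Vt-B(Vt)/V$. As $V\tau=2\pi s$, it satisfies $x_c(\tau-t)=x_c(t)$ and $x_c\ge V\min(t,\tau-t)/2$. Our candidate for the time crystal is

$$\Psi_*(x,t)=e^{i\dot x_c\sum_i(x_i-x_c)}f_t(x_1-x_c,\dots,x_N-x_c). \tag{10}$$

Up to a global phase, this solves the Schrödinger equation exactly when the wall is absent.

To include the wall, let $\theta$ rise smoothly from 0 for $x\le0$ to 1 for $x\ge1$, and multiply (10) by $\prod_i\theta(x_i)$. The multiplier commutes with $W$. The residual in the Schrödinger equation is therefore a sum of $N$ terms involving $\theta'\partial_i\Psi_*$ and $\theta''\Psi_*$. By (9) its norm is at most $CNVe^{-x_c/2\xi}$.

Choose $L=4\xi\ln V$. Integrating the residual over $L/V\le t\le\tau-L/V$ gives an error at most $CNe^{-L/4\xi}=CN/V$. The norm removed by the cut-off obeys the same bound. Thus (10) describes the whole flight to within $CN/V$.

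### 2.4 Reflection from a hard-wall mirror

We now put the bounce at $t=0$ and consider the window $|t|\le L/V$. For one-atom envelopes supported in $(-L,L)$, define the incoming and outgoing waves

$$(\mathcal If)(x)=e^{-i[V-B'(L)]x}f(x-L),\qquad(\mathcal Of)(x)=e^{i[V-B'(L)]x}e^{-2iB(x-L)}f(L-x). \tag{11}$$

Both maps are isometries into $L^2(0,\infty)$. We show that the exact evolution takes $\mathcal I^{\otimes N}f$ close to $\mathcal O^{\otimes N}f$ for any normalized symmetric $f$ supported in the cube $|y_i|<L$ with $\|\partial_1f\|\le C$.

*One atom.* The half-line solution is $\psi(x)-\psi(-x)$, where $\psi$ evolves on the whole line in the potential $VB''(Vt)|x|$. Writing $\psi=e^{-iVx-iV^2t/2}G$, we have

$$i(\partial_t-V\partial_x)G=\Big[\frac{p^2}{2}+VB''(Vt)|x|\Big]G. \tag{12}$$

Without the $p^2/2$ term this is solved by $G_0=e^{-iS}f(x+u)$, where $u=Vt$ and

$$S=\begin{cases}B(u)+xB'(u),&x\ge0,\\ 2B(x+u)-B(u)-xB'(u),&x\le0.\end{cases}$$

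The phase $S$ is continuously differentiable, and $(\partial_u-\partial_x)S=|x|B''(u)$. Up to constant phases, the half-line wave built from $G_0$ equals $\mathcal If$ at $u=-L$ and $\mathcal Of$ at $u=L$.

Let $G=G_0$ at $u=-L$, and put $\kappa=\|f'\|+6\varepsilon L\le CL$. Since $|B'(u)|\le2\varepsilon|u|$, we have $\|pG_0\|\le\kappa$. Initially $\|pG\|\le\|f'\|+2\varepsilon L$. Differentiating (12) in $x$ shows that $\|pG\|$ grows at a rate at most $VB''\le2\varepsilon V$. Hence $\|pG\|\le\kappa$ throughout the window. From

$$\frac{d}{dt}\langle G_0|G\rangle=-\frac i2\langle pG_0|pG\rangle$$

we obtain $\|G-G_0\|^2\le2\kappa^2L/V$. Passing to the half-line multiplies norms by at most $\sqrt2$, so the one-atom error is at most $2\kappa\sqrt{L/V}$. These estimates remain valid when $f$ also depends on the coordinates of the other atoms.

*$N$ non-interacting atoms.* Let $\Psi_0(t)$ evolve from $\mathcal I^{\otimes N}f$ with $W=0$. We replace the exact one-atom map by $\mathcal O$ for one atom at a time. All factors are isometries, so

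$$d\big(\Psi_0(L/V),\mathcal O^{\otimes N}f\big)\le2N\kappa\sqrt{L/V}. \tag{13}$$

*Interactions.* Let $\Psi(t)$ evolve from the same state under (4). The inequality $\sup|G|^2\le\|G\|\,\|G'\|$, applied in the coordinate $x_1$, gives

$$\langle W\rangle_{\Psi_0}\le\frac{4N\kappa}{\xi},\qquad\langle W\rangle_\Psi\le\frac N\xi\|p_1\Psi\|.$$

In the first bound, the factor 4 comes from forming $\psi(x)-\psi(-x)$, and the isometries acting on the other atoms drop out.

To bound $\|p_1\Psi\|$, let $\mathcal E$ be the energy per atom evaluated with the $\lambda=0$ Hamiltonian. The second bound gives $\mathcal E+\xi^{-2}\ge\|p_1\Psi\|^2/4$. The equation of motion gives $|\dot{\mathcal E}|=\lambda\varepsilon V|\cos Vt\,\langle p_1\rangle|\le V\|p_1\Psi\|$. Therefore $(\mathcal E+\xi^{-2})^{1/2}$ grows by at most $2L$ in the window. It is initially at most $CV$, so $\|p_1\Psi\|\le CV$.

Finally, $\frac{d}{dt}\langle\Psi_0|\Psi\rangle=i\langle\Psi_0|W|\Psi\rangle$. The Cauchy–Schwarz inequality for the positive form $W$ yields

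$$\|\Psi-\Psi_0\|^2\le\frac{4L}{V}\sup_t\sqrt{\langle W\rangle_{\Psi_0}\langle W\rangle_\Psi}\le\frac{CNL^{3/2}}{\sqrt V}.$$

Together with (13) and (5), this bounds the reflection error by

$$\delta_3=C\,(N^2/V)^{1/4}(\ln V)^{3/2}.$$

*Matching to the flight.* At the edges of the window, $x_c=L-B(L)/V$ and $|\dot x_c|=V-B'(L)$. The carrier waves in (10) and (11) thus agree. The envelopes differ in three ways:

- The shift by $B(L)/V$ costs at most $L^2\|P\chi\|/V\le CNL^2/V$.
- Free evolution for a time $L/V$ costs at most $L\|P^2\chi\|/(2NV)\le CNL/V$, since $\Phi$ is stationary.
- Multiplying $f_\tau$ by $\prod_i\theta(L-|y_i|)$ and normalizing costs at most $C\sqrt N\,e^{-L/2\xi}$ by (9), and keeps $\|\partial_1f\|\le C$.

These errors and the flight error are absorbed in $\delta_3$. To this accuracy, a bounce acts on the envelope as

$$f(y)\ \longrightarrow\ \exp\Big[-2i\sum_iB(y_i)\Big]f(-y). \tag{14}$$

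### 2.5 Locking of the centre of mass

We next show that (14) returns $f_\tau$, which is even in $y$, to $f_0$. At fixed $X$, the phase $A=2\sum_iB(X+r_i)$ has the following mean value in the state $\Phi$:

$$\langle A\rangle=\text{const}+N\varepsilon\,(X^2+2\eta\cos X). \tag{15}$$

Its fluctuations are controlled by the gap. Integration by parts gives $\langle A\Phi|H_{\rm int}-E_0|A\Phi\rangle=\frac12\langle|\nabla_\perp A|^2\rangle$. Here $E_0$ is the ground-state energy and $\nabla_\perp$ is the gradient with its centre-of-mass component removed. Property (ii) then gives

$$\operatorname{Var}A\le\frac{1}{2\Delta}\sum_i4\big\langle[B'(X+r_i)-B'(X)]^2\big\rangle\le4(1+\lambda)^2\varepsilon^2\xi^4N, \tag{16}$$

where we used $|B''|\le\varepsilon(1+\lambda)$ and (7). Since $|e^{ia}-1|\le|a|$, replacing $A$ by $\langle A\rangle$ costs at most

$$\delta_1=2(1+\lambda)\,\xi^2\sqrt N\,\varepsilon.$$

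The mean phase is of order $N\varepsilon$, but its fluctuation is only of order $\sqrt N\varepsilon$. The mirror can therefore act strongly on the centre of mass while leaving the bound state intact.

Apart from a constant, (15) equals $N\varepsilon(1-\eta)X^2$ plus a remainder between 0 and $N\varepsilon\eta X^4/12$. From (8), the phase of $\chi_\tau$ is $N\varepsilon(1-\eta)X^2/2$, the phase of $\chi_0$ is its negative, and their moduli are equal. The quadratic term thus maps $\chi_\tau$ exactly to $\chi_0$. Using $\|X^4\chi_\tau\|=\sqrt{105}\,\sigma^4$, the remainder costs at most

$$\delta_2=\frac{\sqrt{105}}{48(1-\eta)N\varepsilon}<\frac{0.22}{(1-\eta)N\varepsilon}.$$

### 2.6 Attainable sizes

The exact evolution is unitary and $H(t+\tau)=H(t)$, so the errors of successive bounces at most add. We have proved the following.

**Main result.** *Fix $0<\lambda<1$ and $\xi>0$, and assume (5). Let $\Psi(t)$ be the exact $N$-body solution of (4) that starts at the top of the orbit from $\Psi_*(\tau/2)$, restricted to $x_i>0$ and normalized. Then for every integer $M\ge1$ and $\tau/4\le t\le3\tau/4$,*

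$$d\big(\Psi(M\tau+t),\Psi_*(t)\big)\le M\left[2(1+\lambda)\xi^2\sqrt N\,\varepsilon+\frac{0.22}{(1-\eta)N\varepsilon}+C\Big(\frac{N^2}{V}\Big)^{1/4}(\ln V)^{3/2}\right]. \tag{17}$$

The cloud therefore repeats its motion after $s$ driving periods. Shifting the solution by multiples of the driving period gives the other $s-1$ symmetry-broken states. The first two terms in the bracket are small when

$$N^{1/4}\ll s/\sqrt{n_0}\ll N^{1/2},$$

which is entirely beyond the single-atom limit. There are three consequences.

*The limit (2) is attained up to a constant.* Prescribe a number of bounces $M$ and an accuracy $\delta<1$, and set $N\varepsilon=M/[(1-\lambda)\delta]$. Then $M\delta_2<\delta/3$. For sufficiently large $N$ we have $M\delta_1<\delta/3$, and then for all sufficiently large $s$ also $M\delta_3<\delta/3$. By (3), these time crystals have

$$s=\sqrt{\frac{3(1-\lambda)\delta}{\pi M}}\ \sqrt{Nn_0}. \tag{18}$$

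The prefactor is independent of $N$ and $n_0$.

*The exponent $3/4$ is exceeded.* Take $s=N^3$ and $\varepsilon=N^{\alpha-1}$ with $0<\alpha<1/2$. Then $V=\pi N^{2+\alpha}$, and the error per bounce vanishes as a power of $N$. Since $n_0=\pi N^{5+\alpha}/3$,

$$s\propto n_0^{3/(5+\alpha)}\propto h^{9/(10+2\alpha)}. \tag{19}$$

*The order is due to the interactions.* By (7) and Chebyshev's inequality, the fraction of atoms outside the site in the state $\Psi_*$ is at most $4(\xi^2+\sigma^2)/\pi^2$. This can be made as small as desired. Without interactions, (2) gives $p_1+p_2\le1+\delta_0+\sqrt{\pi\varepsilon/2}$ for every initial state. Non-interacting atoms thus cannot stay in a site for even one flight, and the control experiment takes one bounce instead of 54.

### 2.7 Rigidity of the period

Suppose that the release height or time is wrong. Let $X_k$ be the displacement of the centre of mass just after bounce $k$, and $w_k$ its excess velocity multiplied by $\tau$. Free flight followed by (14) and (15) corresponds to the classical map

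$$X_{k+1}=-(X_k+w_k),\qquad w_{k+1}=-w_k-4(X_{k+1}-\eta\sin X_{k+1}).$$

Eliminating $w_k$ gives

$$X_{k+1}-2X_k+X_{k-1}=-K\sin X_k,\qquad K=4\lambda F(1). \tag{20}$$

This is the standard map [20]. Its fixed point $X=0$ is elliptic because $0<K<4$. For $K\lesssim1$ it lies in an island of half-width about $2\sqrt K$ in $X_{k+1}-X_k$.

Our proof extends to any orbit of (20). We centre the Gaussian on that orbit and expand (15) to second order about $X_k$, as in Ref. [21]. The bound (16) is unchanged because it holds for every $X$. The cubic remainder replaces $\delta_2$ by $(\sqrt{15}/3)\,\eta N\varepsilon\sigma_k^3$, where $\sigma_k$ is the width at bounce $k$. The widths evolve with the linearized map, so for fixed $M$ they are $O((N\varepsilon)^{-1/2})$, and so is this error. The bounds (9), $\|P\chi\|\le CN$ and $\|P^2\chi\|\le CN^2$ still hold, with $C$ now depending also on $M$ and the initial displacement.

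A release error within the island therefore produces a bounded oscillation about the period $sT$. With the drive off ($K=0$), a height error produces a steady drift. Neither $\lambda$ nor the interaction strength needs fine tuning.

## 3. Choice of Atomic System

We consider $^{39}$K, which was selected in Ref. [6] and in which bright solitons have been produced [22]. The values below do not satisfy $V\ge N^2$, and about one atom leaves the soliton per bounce, so (17) does not certify them. We use (14) and (20) as physical approximations, for which the relevant small parameter per atom is expected to be $1/V$.

We take $N=200$, a transverse frequency $\omega_\perp/2\pi=2$ kHz (oscillator length $a_\perp=0.36$ μm), and a scattering length $a_s=-13.3\,a_0$. The soliton width is then $a_\perp^2/(N|a_s|)=0.92$ μm. The ratio $N|a_s|/a_\perp=0.39$ is below the collapse value 0.68 [23].

Choosing $\xi=1$ gives $F(1)=0.68$. With $\lambda=0.29$ we obtain $K=0.8$, the same classical map as for $\lambda=0.2$ in Ref. [6]. Table 1 lists two designs.

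**Table 1.** Parameters for $^{39}$K. The first column is based on Ref. [6].

| | Ref. [6] | A | B |
|---|---|---|---|
| Size $s$ | 100 | 500 | 1000 |
| Drop height [mm] | 0.722 | 0.722 | 1.444 |
| Height needed with the scaling of Ref. [6] [mm] | 0.722 | 6.2 | 15.6 |
| Single-atom limit (2) on $s$ for $p_1=p_2=0.9$ | 162 | 162 | 272 |
| Bounce period [ms] | 24.3 | 24.3 | 34.3 |
| Mirror frequency [kHz] | 4.13 | 20.6 | 29.1 |
| Hard-wall amplitude [nm] | 2.9 | 0.17 | 0.086 |
| $\varepsilon$ | 1.07 | 0.043 | 0.030 |
| $V$ | 336 | 67 | 95 |
| Centre-of-mass width $\sigma$ | – | 0.38 | 0.45 |
| Bounces for the non-interacting control | 54 | 1 | 1 |

## 4. Experimental Protocol

(1) *Preparation of the soliton.* The soliton is formed at height $h$ in a vertical guide that is uniform over the drop. An axial trap of angular frequency $1/q_0=4/\tau$ (26 Hz for A, 19 Hz for B) has the Gaussian (8) as its centre-of-mass ground state.

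(2) *Release.* The axial trap is switched off so that the soliton arrives when the mirror is at its highest point.

(3) *Detection of the time crystal.* The cloud is imaged at three quarters of the drop height, where a site is 2.9 μm long. About 90% of the bound atoms should lie in one site. With $a_s$ switched to zero, the cloud spreads over many sites within one bounce.

(4) *Test of rigidity.* The height is offset by 0.3 μm. With the drive off, the arrival time slips by a full driving period in about ten bounces. With the drive on, (20) predicts an oscillation with a period of about seven bounces.

## 5. Experimental Feasibility

### 5.1 Lifetime of the bouncing soliton

We estimate three losses per bounce.

- *Excitation by the mirror.* The first inequality in (16), at $X=0$, gives an ejected fraction of about $4\varepsilon^2\xi^2\langle(r_1-\lambda\sin r_1)^2\rangle\approx2.3\varepsilon^2$. This is 0.4% for A and 0.2% for B.
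- *Three-body recombination.* The mean-square density is $1.3\times10^{28}$ cm$^{-6}$. If the coefficient $K_3=1.3\times10^{-29}$ cm$^6$s$^{-1}$ quoted in Ref. [6] applies at this scattering length, the loss is 0.4% for A and 0.6% for B.
- *Transverse scattering.* Every pair of atoms collides once during reflection, with cross-section $8\pi a_s^2$. This removes a fraction $4Na_s^2/a_\perp^2\approx0.3\%$.

The total is $\Gamma\approx1.1\%$ in both designs. Each lost atom also gives the soliton a random recoil, causing timing jitter of the Gordon–Haus type [24]. For recoil momenta of order $1/(\sqrt3\xi)$, the variance of $w$ grows by about $4\Gamma/(3N\varepsilon^2\xi^2)$ per bounce. After ten bounces its spread is 0.6 for A and 0.9 for B, compared with the island half-width 1.8. We therefore expect locking for at least about ten bounces, or $5\times10^3$ to $10^4$ driving periods.

### 5.2 Mirror softness and amplitude

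For an exponential mirror with decay length $\ell_m$, the effect of the drive is reduced by the factor $(\pi\ell_m/\ell)/\sinh(\pi\ell_m/\ell)$ [25]. For $\ell_m=1.5$ μm this factor is 0.06, so the required amplitudes become 2.8 nm for A and 1.4 nm for B. They are equivalent to modulating the mirror intensity by 0.2% and 0.1%. The 10 μm light-sheet of Ref. [6] would be too soft, and one a few times thinner is needed.

### 5.3 Initial conditions

The island corresponds to a height tolerance of about $\pm0.8$ μm and holds seven to ten centre-of-mass states. The centre-of-mass temperature must therefore be a few nanokelvin. This is more demanding than in Ref. [6].

## 6. Discussion and Conclusions

We have found the optimal scaling of the size of a time crystal of bouncing atoms. Single-atom wave-packets are limited to $s\sim\sqrt{n_0}$, while an $N$-atom soliton reaches $s\sim\sqrt{Nn_0}$. No time crystal whose sites are resolved by the position of the centre of mass can do better. The gain arises because binding prevents the cloud from spreading, leaving only the slow spreading of a particle of mass $Nm$, which a weak drive can compensate.

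The proof covers any prescribed finite number of bounces in the one-dimensional hard-wall model. It does not establish an infinite lifetime. The condition $V\gg N^2$ comes from controlling the full $N$-body wavefunction, and we expect that few-body observables need much less. The sizes $s=500$ and $1000$ for $^{39}$K rest on that expectation and on the estimates of Section 5.

In this regime the lattice in time acts on the soliton as a whole. Adding harmonics to the mirror motion changes the potential (15) through the form factors $F(k)$, which offers a way to study condensed matter phenomena in time [7] with a composite particle on many hundreds of sites.
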